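\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Weight Functions and Hardness of Pebbling for\\ Chordal Graphs and Graphs of Small Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{obs}{Observation}
\newtheorem{conj}{Conjecture}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\begin{document}
\maketitle

\begin{abstract}
In graph pebbling, a \textit{move} pays two pebbles at one vertex to gain one pebble at a neighbor. The \textit{pebbling number} $\pi(G)$ is the least number of pebbles that, however they are placed, can reach every vertex of $G$. It is computable in polynomial time for trees, for split graphs, and for graphs of diameter 2.

First, we show that computing $\pi(G)$ is NP-hard for pyramid-free chordal graphs of diameter at most 5. Unless $\mathrm{P}=\mathrm{NP}$, this disproves a conjecture of Alc\'on and Hurlbert. We also prove NP-hardness for chordal graphs of diameter 3, the smallest possible diameter. In both classes, even approximation within some constant factor $1+\varepsilon$ is NP-hard.

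Second, we show that computing $\pi(G)$ is NP-hard for graphs that become forests when one vertex is deleted. These have treewidth at most 2, which is again smallest possible. If three vertices may be deleted, then deciding whether $\pi(G)\le k$ is $\Pi_2^P$-complete, just as for arbitrary graphs.
\end{abstract}

\section{Introduction}

The study of graph pebbling began with Chung~\cite{chung}, who found the pebbling numbers of cubes and trees. Since then, much work has gone into finding other classes of graphs whose pebbling numbers can be computed efficiently. Alc\'on, Gutierrez, and Hurlbert~\cite{split} proposed chordal graphs as such a class, perhaps with a restriction such as bounded diameter or bounded treewidth (see the account in~\cite{powers}). A series of papers on special cases led to the following conjecture. The \emph{pyramid} is formed from a 6-cycle by adding a triangle on three alternate vertices, and a graph is \emph{pyramid-free} if it has no induced pyramid.

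\begin{conj}[Alc\'on and Hurlbert \cite{powers}]\label{conj}
The pebbling number of a pyramid-free chordal graph can be computed in polynomial time.
\end{conj}

All our graphs are finite, simple, and connected. A \emph{configuration} $p$ assigns a nonnegative integer number of pebbles to each vertex, and its \emph{size} $|p|$ is the total number of pebbles. A \emph{move} from $u$ to a neighbor $v$ \emph{spends} two pebbles at $u$ and adds one at $v$. Given a \emph{root} $r$, a \emph{solution} is a sequence of moves, possibly empty, that leaves a pebble on $r$. We call $p$ \emph{$r$-solvable} if it has a solution, and \emph{$r$-unsolvable} otherwise. We write $\pi(G,r)$ for one more than the largest size of an $r$-unsolvable configuration. The \emph{pebbling number} is $\pi(G)=\max_r\pi(G,r)$.

Milans and Clark~\cite{milans} proved that deciding whether $\pi(G)\le k$ is $\Pi_2^P$-complete. In contrast, $\pi(G)$ is computable in polynomial time for trees~\cite{chung,moews}, graphs of diameter 2~\cite{bekmetjev,hhh}, split graphs~\cite{split}, semi-2-trees~\cite{semi}, and powers of paths~\cite{powers}. Deciding whether a \emph{given} configuration is $r$-solvable is NP-complete for graphs of diameter 2~\cite{clst} and for planar graphs~\cite{lcd}. As diameter 2 shows, this does not imply that $\pi(G)$ is hard to compute. We know of no earlier hardness result for $\pi(G)$ on chordal graphs, on graphs of bounded diameter, or on graphs of bounded treewidth.

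Cranston, Postle, Xue, and Yerger~\cite{cpxy} extended the weight function method of Hurlbert~\cite{wfl}. They prove inequalities for unsolvable configurations on small subgraphs that are not trees, extend them along attached trees by halving the weights, and add them up to bound $\pi(G)$. We build graphs in which the question of how many similar inequalities can be tight at once encodes a hard problem. Section~\ref{sec:prelims} collects the tools we need.

In Section~\ref{sec:chordal}, we prove that computing $\pi(G)$ is NP-hard for chordal graphs of diameter 3 (Theorem~\ref{thm:diam3}) and for pyramid-free chordal graphs of diameter at most 5 (Theorem~\ref{thm:pyramid}). If $\mathrm{P}=\mathrm{NP}$, then $\pi(G)$ is computable in polynomial time for all graphs, by~\cite{milans} and binary search. So Conjecture~\ref{conj} holds if and only if $\mathrm{P}=\mathrm{NP}$.

In Section~\ref{sec:tw}, we prove NP-hardness for treewidth 2 (Theorem~\ref{thm:tw2}) and $\Pi_2^P$-completeness for treewidth at most 4 (Theorem~\ref{thm:tw4}). Thus, unless $\mathrm{P}=\mathrm{NP}$, polynomial time is possible for diameter at most $d$ exactly when $d\le2$, and for treewidth at most $t$ exactly when $t\le1$. We do not settle the complexity for interval graphs, or for graphs that are both chordal and of bounded treewidth.

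\section{Weight Function Preliminaries}
\label{sec:prelims}

A \emph{weight function} is a map $w$ from $V(G)$ to the nonnegative reals, and the \emph{weight} of a configuration $p$ is $w\cdot p=\sum_v w(v)p(v)$. Hurlbert~\cite{wfl} bounded the weight of an unsolvable configuration when the weights double toward the root along a tree. We need his argument only for paths.

\begin{lem}[Path Lemma]
Let $v_0\ldots v_\ell$ be a path and $t$ a nonnegative integer. If $\sum_{i=0}^{\ell}2^ip(v_i)\ge t2^\ell$, then moves along the path can leave $t$ pebbles on $v_\ell$.
\end{lem}

\begin{proof}
Make moves toward $v_\ell$ for as long as possible. These preserve the sum. At the end each $v_i$ with $i<\ell$ has at most one pebble, so these vertices contribute less than $2^\ell$.
\end{proof}

In particular, any $2^\ell$ pebbles on a path of length $\ell$ can reach each of its vertices. Also, an $r$-unsolvable configuration on an $n$-vertex graph has fewer than $2^n$ pebbles on each vertex, so $\pi(G,r)\le 4^n$.

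To show that a configuration is unsolvable, we use a lemma of Moews. A sequence of moves defines a digraph, with an arc $uv$ for each move from $u$ to $v$. The sequence is \emph{acyclic} if this digraph has no directed cycle. In particular, an acyclic sequence uses no edge in both directions.

\begin{lem}[No-Cycle Lemma \cite{moews}]
Every $r$-solvable configuration has an acyclic solution.
\end{lem}

Given an acyclic sequence, a vertex $u\ne x$ is \emph{upstream} of $x$ if the digraph has a directed path from $u$ to $x$.

\begin{obs}\label{obs:up}
In an acyclic sequence, the moves that start upstream of $x$ form a legal sequence by themselves, and they include every move that ends at $x$.
\end{obs}

\begin{proof}
Each move that ends at $x$, or upstream of $x$, starts upstream of $x$.
\end{proof}

A \emph{thread} is a path whose internal vertices have degree 2.

\begin{obs}\label{obs:thread}
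Let $v_0\ldots v_\ell$ be a thread, and let $p$ have at most one pebble on each internal vertex. If an acyclic sequence starting from $p$ makes $t\ge1$ moves from $v_{\ell-1}$ to $v_\ell$, then it spends at least
$$t2^\ell-\sum_{i=1}^{\ell-1}2^ip(v_i)$$
pebbles on moves from $v_0$ to $v_1$. This number is positive.
\end{obs}

\begin{proof}
Let $m_i$ count the moves from $v_i$ to $v_{i+1}$. If $i\ge1$ and $m_i\ge1$, then no move goes from $v_{i+1}$ to $v_i$. So $2m_i\le p(v_i)+m_{i-1}$, and hence $m_{i-1}\ge1$. Thus this inequality holds for $1\le i\le\ell-1$. Multiplying it by $2^i$ and summing gives $2^\ell t-2m_0\le\sum_{i=1}^{\ell-1}2^ip(v_i)<2^\ell$.
\end{proof}

When $t=1$, we call this number the \emph{cost} of the thread from $v_0$. By the Path Lemma, that many pebbles on $v_0$ suffice to deliver one pebble to $v_\ell$.

\section{Chordal Graphs}
\label{sec:chordal}

\subsection{Preliminaries}

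Each graph in this section consists of a clique $K$ with many small pieces attached. A configuration is \emph{safe} if no sequence of moves, possibly empty, leaves two pebbles on a vertex of $K$. Let $\sigma(G)$ be the largest size of a safe configuration. In a shortest sequence showing that a configuration is unsafe, no move starts in $K$. So in such a sequence the components of $G-K$ act independently.

Our first lemma lets us ignore the choice of root.

\begin{lem}[Clique Lemma]
Suppose that each component of $G-K$ has at most five vertices, that each vertex is within distance 2 of $K$, and that some $r_0\in K$ has no neighbor outside $K$. Then $\sigma(G)\le\pi(G)\le\sigma(G)+1024$.
\end{lem}

\begin{proof}
Take a largest safe configuration and remove the pebble on $r_0$, if there is one. The result is $r_0$-unsolvable, so $\pi(G)\ge\sigma(G)$.

Now let $p$ be $r$-unsolvable, for any root $r$, and choose $x_0\in K$ within distance 2 of $r$. Since $G$ has diameter at most 5, each vertex has at most 31 pebbles. If $p$ is unsafe, then some $x\in K$ can get two pebbles using only the pebbles on $x$ and on at most two components of $G-K$. Set aside all pebbles on these at most 11 vertices. They suffice to put a pebble on $x_0$.

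Repeat this with the remaining pebbles until they form a safe configuration. Four rounds would put four pebbles on $x_0$, and hence one on $r$. So there are at most three rounds, and $|p|\le\sigma(G)+3\cdot11\cdot31=\sigma(G)+1023$.
\end{proof}

A \emph{gadget} is a connected graph $C$ with at most five vertices, together with edges from $C$ to a triangle $T=\{x_1,x_2,x_3\}$, such that each vertex of $C$ is within distance 2 of $T$. Let $q$ be a configuration on $C$ that is safe when $T$ is the clique and starts empty. Let $R(q)$ be the set of vertices of $T$ that $q$ can reach. The \emph{surplus} of $q$ is $|q|-|R(q)|$. For an integer $\gamma$, the gadget is \emph{$\gamma$-good} if the following hold.
\begin{enumerate}
\item[(i)] Every safe $q$ has surplus at most $\gamma+1$, with equality only if $R(q)=T$.
\item[(ii)] Some safe $q$ has surplus $\gamma+1$.
\item[(iii)] Some safe $q$ has surplus $\gamma$ and $R(q)=\emptyset$.
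\end{enumerate}
Condition (i) plays the role of the non-tree weight inequalities of~\cite{cpxy}. It says that equality has a price: the gadget must use up its entire triangle.

Fix a gadget, and let $H$ be a triangle-free graph with maximum degree at most 3. For each $v\in V(H)$, let $T_v$ consist of the edges incident to $v$, padded with new elements so that $|T_v|=3$. Distinct sets $T_u$ and $T_v$ meet if and only if $uv\in E(H)$. To form $G_H$, start with a clique $K$ whose vertices are the elements of all the sets $T_v$ and one extra vertex $r_0$. For each $v$, attach a copy $C_v$ of the gadget to $T_v$. As usual, $\alpha(H)$ is the independence number of $H$.

\begin{lem}[Packing Lemma]
If the gadget is $\gamma$-good, then
$$\sigma(G_H)=|K|+\gamma|V(H)|+\alpha(H).$$
Further, there is $\varepsilon>0$ such that approximating $\pi(G_H)$ within a factor of $1+\varepsilon$ is NP-hard.
\end{lem}

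\begin{proof}
Let $p$ be a configuration, and let $q_v$ be its restriction to $C_v$. Since the gadgets act independently, $p$ is safe if and only if each $q_v$ is safe, the sets $R(q_v)$ are pairwise disjoint and carry no pebbles, and each other vertex of $K$ has at most one pebble. So a safe $p$ satisfies
$$|p|\le|K|+\sum_{v\in V(H)}\bigl(|q_v|-|R(q_v)|\bigr).$$
By (i), the vertices $v$ for which $q_v$ has surplus $\gamma+1$ have pairwise disjoint sets $T_v$. Thus they form an independent set of $H$, which proves the upper bound. For the lower bound, use (ii) on a maximum independent set and (iii) on the other gadgets, and put one pebble on each vertex of $K$ that no gadget reaches.

For some $\varepsilon_0>0$, it is NP-hard to approximate the independence number of a cubic graph within a factor of $1+\varepsilon_0$; see~\cite{ak}. Given a cubic graph $H_0$ with $N$ vertices, form $H$ by subdividing each edge twice, as in~\cite{poljak}. Now $H$ is triangle-free, $|V(H)|=4N$, and $\alpha(H)=\alpha(H_0)+\frac32N$. Also $|K|=\frac{15}2N+1$. So the Clique Lemma gives
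$$\bigl|\pi(G_H)-(4\gamma+9)N-\alpha(H_0)\bigr|\le1025.$$
Since $N/4\le\alpha(H_0)\le N$, for small $\varepsilon$ and large $N$ a $(1+\varepsilon)$-approximation of $\pi(G_H)$ yields a $(1+\varepsilon_0)$-approximation of $\alpha(H_0)$.
\end{proof}

\subsection{Diameter 3}

Clarke, Hochberg, and Hurlbert~\cite{clarke} observed that the pyramid has an unsolvable configuration of size 6, with three pebbles on each of two vertices of degree 2. Our first gadget extends their example to three such vertices. Its vertices are $b_1,b_2,b_3,y,z$, with neighborhoods
\begin{gather*}
N(b_1)=\{x_1,y\},\qquad N(b_2)=\{x_2,y\},\qquad N(b_3)=\{x_3,z\},\\
N(y)=\{b_1,b_2,z,x_1,x_2\},\qquad N(z)=\{b_3,y,x_1,x_2,x_3\}.
\end{gather*}

\begin{lem}\label{lem:five}
This gadget is 5-good.
\end{lem}

\begin{proof}
For (iii), put one pebble on each vertex of the gadget.

For (ii), put three pebbles on each $b_i$. This configuration has size 9 and reaches all of $T$, so we need only show that it is safe. Consider moves that start in the gadget. Track the number of pebbles on $\{y,z\}\cup T$ plus $\sum_i\floor{q(b_i)/2}$, where $q$ is the current configuration. This quantity starts at 3. A move from some $b_i$ preserves it, and a move from $y$ or $z$ decreases it. So a sequence that puts two pebbles on some $x_i$ has at most one move from $y$ or $z$.

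If it has none, then $x_i$ receives at most one pebble, from $b_i$. If it has one, then this move is from $y$, after both $b_1$ and $b_2$ have moved to $y$. In that case $x_1$ and $x_2$ receive at most one pebble between them, and $x_3$ can receive only the pebble from $b_3$. Thus the configuration is safe.

For (i), let $q$ be safe, and write $R$ for $R(q)$. A vertex is \emph{big} if it has at least two pebbles. Each vertex of the gadget has a neighbor in $T$, so it has at most three pebbles. The neighborhoods in $T$ of the big vertices are disjoint subsets of $R$. If $\beta$ vertices of the gadget are big and $e$ are empty, then $\beta\le|R|$, and the surplus is at most $5+2\beta-e-|R|$. When $\beta=0$ we are done.

\textbf{Case 1: $\beta=1$.} If $e\ge1$, then the surplus is at most 5. If $e=0$, then a pebble can pass along occupied vertices to $z$ and on to each $x_i$. So $|R|=3$, and the surplus is at most 4.

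\textbf{Case 2: $\beta=2$ and $R=T$.} The surplus is at most 6, as required.

\textbf{Case 3: $\beta=|R|\ge2$.} Each big vertex now has just one neighbor in $T$. So the big vertices are among the $b_i$, and $x_i\in R$ if and only if $b_i$ is big. By symmetry, assume that $b_1$ is big. We show that $y$ and $z$ are empty.

If $y$ has a pebble, then $b_1$ can send a pebble through $y$ to $x_2$. So $b_2$ is big, and $x_2$ can get two pebbles, a contradiction. Suppose that $z$ has a pebble. If $b_3$ is big, then it can send a pebble through $z$ to $x_1$, which gets a second one from $b_1$. Otherwise $b_1$ and $b_2$ are big, and together they can send a pebble through $y$ and $z$ to $x_3$, although $x_3\notin R$. Both are contradictions.

Hence $e\ge2$, and the surplus is at most $3+\beta$. This is at most 6, with equality only if $R=T$.
\end{proof}

\begin{thm}\label{thm:diam3}
Computing the pebbling number is NP-hard for chordal graphs of diameter 3. For some $\varepsilon>0$, so is approximating it within a factor of $1+\varepsilon$.
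\end{thm}

\begin{proof}
Form $G_H$ using the gadget above. Delete the vertices of each gadget in the order $b_1,b_2,b_3,y,z$. When each is deleted, its remaining neighbors form a clique. What is left is $K$, so $G_H$ is chordal. Every vertex has a neighbor in $K$, and the vertices $b_1$ and $b_3$ of a gadget are at distance 3. So $G_H$ has diameter 3. Now apply Lemma~\ref{lem:five} and the Packing Lemma.
\end{proof}

\subsection{Pyramid-Free Graphs}

The previous gadget creates pyramids. We can avoid them by allowing a slightly larger diameter.

\begin{thm}\label{thm:pyramid}
Computing the pebbling number is NP-hard for pyramid-free chordal graphs of diameter at most 5. For some $\varepsilon>0$, so is approximating it within a factor of $1+\varepsilon$.
\end{thm}

\begin{proof}
Our gadget has a vertex $y$ adjacent to all of $T$ and a leaf $b$ adjacent to $y$. We first show that it is 3-good. Let $q$ be safe. Since $y$ cannot get four pebbles, the Path Lemma gives $q(b)+2q(y)\le7$. If $R(q)\ne T$, then $y$ cannot get two pebbles, so $q(b)+2q(y)\le3$. This proves (i).

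No move within the gadget increases $q(b)+2q(y)$, and a move to $T$ decreases it by 4. So seven pebbles on $b$ give (ii), and three pebbles on $b$ give (iii).

The graph $G_H$ has diameter at most 5. It is chordal, since we can delete $b$ and then $y$ from each gadget, as in the previous proof. Suppose that it has an induced pyramid, with central triangle $u_1u_2u_3$ and with $u_i'$ the vertex not adjacent to $u_i$. The pyramid contains no leaf, and the neighbors of each copy of $y$, other than its leaf, form a clique. Each $u_i$ has two nonadjacent neighbors in the pyramid, so $u_i\in K$. Hence $u_i'\notin K$, so $u_i'$ is the copy of $y$ in some gadget $C_{v_i}$. The sets $T_{v_1},T_{v_2},T_{v_3}$ meet pairwise. Thus $v_1v_2v_3$ is a triangle in $H$, a contradiction. The theorem now follows from the Packing Lemma.
\end{proof}

\section{Graphs of Small Treewidth}
\label{sec:tw}

\subsection{Preliminaries}

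If $G-S$ is a forest, then $G$ has treewidth at most $|S|+1$. In this section we prove hardness for $|S|=1$ and for $|S|=3$.

The method of~\cite{cpxy} rests on bounding the weight of every unsolvable configuration. We first show that finding the best such bound is no harder than computing a pebbling number. An \emph{instance} consists of a graph $G$, a root $r$, a weight function $w$, and a nonnegative integer \emph{cap} $c(v)$ for each vertex. We require that $c(r)=0$ and that each weight is in $\{0,1,2,4,8,\ldots\}$. All numbers are written in binary. The \emph{value} of the instance is
$$\mu=\max\{w\cdot p:\ p\text{ is $r$-unsolvable and }p(v)\le c(v)\text{ for all }v\}.$$

To remove the weights, we attach paths along which they halve until they equal 1; compare \cite[Observation~1]{cpxy}. The idea of using long paths to control the largest unsolvable configurations is due to Milans and Clark~\cite{milans}.

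\begin{lem}[Simulation Lemma]
Given an instance and an integer $\kappa$, we can compute in polynomial time a graph $G^*$ containing $G$ and an integer $\kappa^*$ such that $\mu\ge\kappa$ if and only if $\pi(G^*)>\kappa^*$. Further, if $r\in S\subseteq V(G)$ and $G-S$ is a forest, then $G^*-S$ is a forest.
\end{lem}

\begin{proof}
We remove the caps, the weights, and the root, in that order.

Choose the least $D\ge1$ with $2^D>\sum_vc(v)$. Write each $c(v)$ as a sum of terms $2^e-1$ with $e\ge1$, using at most two terms for each binary digit. For each term, add a vertex $s$, a thread of length $D$ from $s$ to $v$, and a thread of length $D+e$ from $s$ to $r$. Call $s$ a \emph{supplier} of $v$, and call the new graph $G_1$. Let $w_1(s)=w(v)$ for each supplier $s$ of $v$, and let $w_1$ be 0 elsewhere. Let $\mu_1$ be the maximum of $w_1\cdot p$ over all $r$-unsolvable configurations on $G_1$.

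\begin{claim}
$\mu_1=2^D\mu+(2^D-1)\sum_sw_1(s)$.
\end{claim}

Let $p_1$ be $r$-unsolvable on $G_1$, and let $t_s=\floor{p_1(s)/2^D}$. The thread from $s$ to $r$ forces $t_s\le2^e-1$. Let $p(v)$ be the sum of $t_s$ over the suppliers of $v$. Then $p$ respects the caps. It is $r$-unsolvable on $G$, since the suppliers can deliver all its pebbles. As $p_1(s)\le2^Dt_s+2^D-1$, the upper bound follows.

Conversely, let $p$ attain $\mu$. Split each $p(v)$ among the suppliers of $v$ so that $0\le t_s\le2^e-1$. Put $2^Dt_s+2^D-1$ pebbles on each $s$, and none elsewhere. Suppose that this configuration has an acyclic solution, and stop it at the first move that ends at $r$ or at a supplier. By Observation~\ref{obs:thread}, each $s$ has delivered at most $t_s$ pebbles to its vertex $v$, and none to $r$. So fewer than $2^D$ pebbles have entered $G$, which is too few to deliver one to a supplier. Hence the last move ends at $r$ and lies in $G$. But now the moves within $G$ solve $p$, a contradiction. This proves the claim.
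\smallskip

Let $Z=4^{|V(G_1)|}$. Let $w_2(v)=Zw_1(v)$ if $w_1(v)>0$, and let $w_2(v)=1$ otherwise. Define $\mu_2$ like $\mu_1$, but with weights $w_2$. Every $r$-unsolvable configuration on $G_1$ has size less than $Z$, so
\begin{equation}\label{eq:scale}
Z\mu_1\le\mu_2<Z(\mu_1+1).
\end{equation}
Form $G_2$ from $G_1$ by attaching to each vertex $v$ a pendant path of length $\log_2w_2(v)$. Let $\pi_2=\pi(G_2,r)$.

\begin{claim}
$\pi_2-1=\mu_2+\sum_v(w_2(v)-1)$.
\end{claim}

Consider an $r$-unsolvable configuration on $G_2$, with $n_v$ pebbles on the path at $v$, including $v$ itself. By the Path Lemma, we can put $p(v)=\floor{n_v/w_2(v)}$ pebbles on each $v$. So $p$ is $r$-unsolvable on $G_1$. Since $n_v\le w_2(v)p(v)+w_2(v)-1$, the upper bound follows.

Conversely, let $p$ attain $\mu_2$, and put $w_2(v)p(v)+w_2(v)-1$ pebbles on the far end of the path at $v$. In an acyclic solution, this path supplies at most $p(v)$ pebbles to $v$, by Observation~\ref{obs:thread}. So the moves within $G_1$ would solve $p$, which is impossible. This proves the claim.
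\smallskip

Let $\lambda=2|V(G_2)|+2$, so that $\pi_2\le2^{\lambda-2}$. Form $G^*$ from $G_2$ by attaching two pendant paths of length $\lambda$ at $r$. Together they form a path $P$ of length $2\lambda$.

\begin{claim}
$\pi(G^*)=4^\lambda+\pi_2-1$.
\end{claim}

For the lower bound, let $\rho$ be one end of $P$. Put $4^\lambda-1$ pebbles on the other end, and put a largest $r$-unsolvable configuration on $G_2$. By Observation~\ref{obs:up}, an acyclic sequence moves no pebble to $r$ from $G_2-r$. Give the vertices of $P$ weights $1,2,\ldots,4^\lambda$, increasing toward $\rho$. The weight on $P$ starts at $4^\lambda-1$ and never increases, so $\rho$ is not reached.

For the upper bound, let $p$ be $\rho$-unsolvable, for any root $\rho$. Say that $p$ has $n_P$ pebbles on $P-r$ and $n_G$ pebbles on $G_2$, and let $t=\floor{n_G/\pi_2}$. The pebbles on $G_2$ can put $t$ pebbles on $r$. Since $n_G\le t\pi_2+\pi_2-1$, it suffices to show that $n_P+t\pi_2<4^\lambda$. We apply the Path Lemma in each of three cases.

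If $\rho$ is an end of $P$, then $n_P+t2^\lambda<4^\lambda$. If $\rho$ is any other vertex of $P-r$, then $r$ cannot get $2^{\lambda-1}$ pebbles. So the half of $P$ containing $\rho$ has fewer than $2^\lambda$ pebbles, the other half has fewer than $2^{2\lambda-1}$, and $t\pi_2<2^{2\lambda-3}$. Finally, if $\rho\in V(G_2)$, then $r$ cannot get $2^{\lambda-2}$ pebbles. So each half of $P$ has fewer than $2^{2\lambda-2}$ pebbles, and $t\pi_2<2^{2\lambda-4}$. In each case $n_P+t\pi_2<4^\lambda$, which proves the claim.
\smallskip

By the three claims and~\eqref{eq:scale}, we can take
$$\kappa^*=4^\lambda-1+\sum_v(w_2(v)-1)+Z\Bigl(2^D\kappa+(2^D-1)\sum_sw_1(s)\Bigr).$$
All the added paths have polynomial length. Once $r$ is deleted, each step only attaches pendant paths or adds paths as new components. So $G^*-S$ is a forest.
\end{proof}

\subsection{Treewidth 2}

In the \textsc{Subset Sum} problem, we are given positive integers $a_1,\ldots,a_m,t$, and we ask whether $a(J)=t$ for some $J\subseteq\{1,\ldots,m\}$. Here $a(J)=\sum_{j\in J}a_j$. This problem is NP-complete~\cite{karp}. For each $a_j$, we build a piece whose weight inequality is tight in exactly two ways.

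\begin{thm}\label{thm:tw2}
Computing the pebbling number is NP-hard for graphs $G$ that have a vertex $r$ such that $G-r$ is a forest. In particular, it is NP-hard for planar graphs of treewidth 2.
\end{thm}

\begin{proof}
Choose the least $L$ with $2^L\ge\max_ja_j$, and let $X=2^L-1$. Choose the least $M$ with $2^M>mX+t$, and let $F=2^M-1-mX-t$.

Start with vertices $r,h,s_1,\ldots,s_m$, and join $h$ to each of the others by a thread of length $M$. For each power $2^i$ in the binary expansion of $a_j$, add a vertex $u_{j,i}$ adjacent to $r$, and join it to $s_j$ by a thread of length $L+M$. Deleting $r$ leaves a tree. We assign the following caps and weights; all others are 0.
$$\begin{array}{c|ccc}
v&h&s_j&u_{j,i}\\ \hline
c(v)&F&2^M(X+a_j+1)-1&1\\
w(v)&2^{M+1}&2&2^{M+i}
\end{array}$$

Let $p$ be $r$-unsolvable and respect the caps. Let $x_j=\floor{p(s_j)/2^M}$, which is the number of pebbles that $s_j$ can send to $h$. Now $x_j\le X+a_j$ and
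\begin{equation}\label{eq:hub}
p(h)+\sum_jx_j\le2^M-1.
\end{equation}
If $x_j>X$, then $s_j$ can send a pebble to any $u_{j,i}$, so all of these vertices are empty. Let $\delta_j=1$ if $x_j\le X$, and let $\delta_j=0$ otherwise. We get
\begin{equation}\label{eq:total}
w\cdot p\le2m(2^M-1)+2^M\Bigl(2p(h)+\sum_j(2x_j+\delta_ja_j)\Bigr).
\end{equation}
We bound the terms separately:
\begin{equation}\label{eq:local}
2p(h)\le p(h)+F\qquad\text{and}\qquad2x_j+\delta_ja_j\le x_j+X+a_j.
\end{equation}
The first inequality is tight only when $p(h)=F$, and the second only when $x_j\in\{X,X+a_j\}$. Combining \eqref{eq:hub}, \eqref{eq:total}, and \eqref{eq:local} gives $w\cdot p\le\kappa$, where
$$\kappa=2m(2^M-1)+2^M\Bigl(2^M-1+F+mX+\sum_ja_j\Bigr).$$
If $w\cdot p=\kappa$, then all these inequalities are tight. In that case, let $J=\{j:x_j=X+a_j\}$. Equality in~\eqref{eq:hub} says that $a(J)=t$.

Conversely, suppose that $a(J)=t$. Let $x_j=X+a_j$ for $j\in J$, and let $x_j=X$ otherwise. Put $F$ pebbles on $h$, put $2^M(x_j+1)-1$ pebbles on each $s_j$, and put one pebble on each $u_{j,i}$ with $j\notin J$. This configuration respects the caps and has weight $\kappa$.

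Suppose that it has an acyclic solution, and stop it at the first move that ends at $r$ or at some $s_j$. We use Observation~\ref{obs:thread}. So far each $s_j$ has spent only its own pebbles. Thus $h$ has had at most $F+\sum_jx_j=2^M-1$ pebbles, which is too few to deliver one across a thread. Since $p(s_j)<2^{L+M+1}$, each $u_{j,i}$ has received at most one pebble. It has received one only if $j\in J$, in which case it started empty. So no $u_{j,i}$ has made a move. But the last move must complete a delivery from $h$ or from some $u_{j,i}$, a contradiction.

Hence $\mu\ge\kappa$ if and only if some $J$ has $a(J)=t$. The Simulation Lemma, with $S=\{r\}$, completes the proof.
\end{proof}

\subsection{Treewidth 4}

In the previous construction, the difficulty lies in choosing the configuration. With two more vertices in $S$, we can make choosing the moves difficult as well. Berman et al.~\cite{berman} proved that the following problem is $\Pi_2^P$-complete. Given nonnegative integers $a_1,\ldots,a_m$, $b_1,\ldots,b_k$, and $t$, decide whether for every $I\subseteq\{1,\ldots,m\}$ there is $J\subseteq\{1,\ldots,k\}$ with $a(I)+b(J)=t$.

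\begin{thm}\label{thm:tw4}
Deciding whether $\pi(G)$ is at most a given integer is $\Pi_2^P$-complete for graphs $G$ that have a set $S$ of three vertices such that $G-S$ is a forest.
\end{thm}

\begin{proof}
The problem is in $\Pi_2^P$ by~\cite{milans}. For hardness, we reduce from the problem above, with $m,k\ge1$. By doubling, we may assume that all $a_i$, all $b_j$, and $t$ are even. We add $b_{k+1}=\cdots=b_{2k}=0$, so that we may require $J\subseteq\{1,\ldots,2k\}$ and $|J|=k$. Define $L$ and $X$ as before, and let $A=\sum_ia_i$. Let $B$ be the least even integer greater than $mX+t+A+\sum_jb_j$, and choose the least $\ell$ with $2^\ell>2kB$.

We first build a graph called the \emph{core}, with a configuration $q$ on it. Start with vertices $h,h',z,y_1,\ldots,y_{2k}$. Make each $y_j$ adjacent to $z$, and join it to both $h$ and $h'$ by threads of length $\ell$. Put at most one pebble on each internal vertex, so that the cost from $h$ to $y_j$ is $B-b_j$ and the cost from $h'$ to $y_j$ is $B+b_j$. This is possible, since both are even numbers between 2 and $2^\ell$. Also let $q(y_j)=0$ and
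$$q(h)=kB-t-mX,\qquad q(h')=kB+t-mX-A,\qquad q(z)=2^\ell-k.$$

Choose the least $M$ with $2^M>|q|+2mX+2A$. Add a root $r$, and join it to $z$ by a thread of length $\ell$. For each $i\le m$, add vertices $s_i,s_i',u_i$. Join $s_i$ to $h$ and $s_i'$ to $h'$ by threads of length $M$. Join both $s_i$ and $s_i'$ to $u_i$ by threads of length $L+M$, and make $u_i$ adjacent to $r$. Deleting $S=\{r,h,h'\}$ leaves a forest.

All weights are 1. The caps on the core are given by $q$. Both $s_i$ and $s_i'$ have cap $c_i=2^M(X+a_i+1)-1$, and all other caps are 0.

Let $p$ be $r$-unsolvable and respect the caps. At most one of $s_i$ and $s_i'$ can reach $u_i$, so $p(s_i)+p(s_i')\le c_i+2^{L+M}-1$. Summing gives $|p|\le\kappa$, where $\kappa=|q|+\sum_i(c_i+2^{L+M}-1)$. Equality forces $p$ to be one of the following configurations $p_I$, with $I\subseteq\{1,\ldots,m\}$. On the core, $p_I$ equals $q$. For $i\in I$, it has $c_i$ pebbles on $s_i$ and $2^{L+M}-1$ on $s_i'$. For $i\notin I$, these two numbers are swapped.

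Under $p_I$, the initial pebbles on $h$ and those that the $s_i$ can deliver to it total $kB-t+a(I)$. The corresponding total for $h'$ is $kB+t-a(I)$. We call these the \emph{budgets} of $h$ and $h'$. Both are less than $2^\ell$.

\setcounter{claim}{0}
\begin{claim}
The configuration $p_I$ is $r$-solvable if and only if some $J$ of size $k$ has $a(I)+b(J)=t$.
\end{claim}

Given such a $J$, the budgets pay exactly for one pebble across each thread to each $y_j$ with $j\in J$. These vertices send $k$ pebbles to $z$, which then reaches $r$.

Conversely, take an acyclic solution, and stop it at the first move that ends at $r$, at some $s_i$, or at some $s_i'$. We again use Observation~\ref{obs:thread}. Fewer than $2^M$ pebbles have started in or entered the core, so neither $h$ nor $h'$ has delivered a pebble across a thread of length $M$. Each $u_i$ has received at most one pebble. So the last move delivers a pebble from $z$ to $r$, and $z$ has received at least $k$ pebbles from the vertices $y_j$.

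By Observation~\ref{obs:up}, we may keep only the moves that start upstream of $z$. Suppose that one of them goes from some $y_j$ into one of its two threads, and consider the first such move. Before it, $y_j$ received two pebbles. By acyclicity, both came across its other thread, which takes more than $2^\ell$ pebbles at $h$ or $h'$. But until then, neither $h$ nor $h'$ has had more than its budget. So there is no such move.

Thus $h$ and $h'$ have only their budgets to spend, and each thread delivers at most one pebble to its vertex $y_j$. Let $J$ be the set of indices $j$ such that $y_j$ moves to $z$. Each such $y_j$ moves once and receives a pebble across both threads. So $|J|\ge k$, and
$$|J|B-b(J)\le kB-t+a(I),\qquad|J|B+b(J)\le kB+t-a(I).$$
Adding these shows that $|J|=k$ and that both are equalities. Hence $a(I)+b(J)=t$, which proves the claim.
\smallskip

So $\mu<\kappa$ if and only if every $I$ has a suitable $J$. By the Simulation Lemma, this is equivalent to $\pi(G^*)\le\kappa^*$, and $G^*-S$ is a forest.
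\end{proof}

\end{document}
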